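\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\SO}{SO}

\numberwithin{equation}{section}

\begin{document}

\title[Isospectral connections from quadratic maps]
{Isospectral connections from quadratic maps between spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first use a family of quadratic forms between spheres to deform a metric connection, over any closed Riemannian manifold of dimension $m\geq 2$, without changing the conjugacy class of its holonomy along any closed geodesic. Then, for a class of connections which couple the tangent bundle to an auxiliary bundle, we show that the Bochner Laplacian splits along the Hodge decomposition. As an application we obtain, on every closed Riemannian manifold of dimension $m\geq 3$, a one-parameter family of isospectral connections which have full holonomy and are pairwise not gauge equivalent. This disproves, in every odd dimension $m\geq3$, the conjecture of Ceki\'c and Lefeuvre on the spectral determination of connections in negative curvature.
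\end{abstract}

\maketitle

\section{Introduction}

Let $(M^m,g)$ be a closed Riemannian manifold and let $D$ be a metric connection on a Euclidean vector bundle $E$ over $M$. The Bochner Laplacian $\Delta^D=D^*D$ is the operator associated to the energy functional
$$
\En^D:C^\infty(E)\to\R,\qquad \En^D(\sigma)=\int_M|D\sigma|^2\ v_g .
$$
Its spectrum is discrete. Two connections are gauge equivalent if a bundle isometry covering the identity of $M$ takes one to the other, and then they have the same spectrum. The inverse spectral problem for connections asks when the converse holds.

The classical setting for spectral rigidity is that of negative curvature and simple length spectrum, the latter meaning that distinct closed geodesics have distinct lengths. V.~Guillemin and D.~Kazhdan \cite{GK80}, for surfaces, and C.~Croke and V.~Sharafutdinov \cite{CS98}, in all dimensions, proved that a negatively curved metric has no non-trivial isospectral deformation. They also proved that, if the length spectrum is simple, a scalar potential is determined by the spectrum of its Schr\"odinger operator. Inequivalent isospectral connections were found by R.~Kuwabara \cite{K90}, but they come from Sunada's covering method and the length spectrum of the base is not simple.

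M.~Ceki\'c and T.~Lefeuvre studied connections under these two hypotheses. For $m\geq3$, they proved local spectral rigidity near a generic connection in \cite{CL25}, and global uniqueness for bundles of low rank in \cite{CL22}. Both results go through the holonomy inverse problem, which asks whether a connection is determined by the traces of its holonomies along closed geodesics. This problem has counterexamples on surfaces \cite{P09} and in higher even dimensions \cite{CL22}. For odd $m$, it was conjectured in \cite{CL22} that the spectrum determines the connection in every rank (see Conjecture \ref{conj}).

We prove that this conjecture fails on each manifold to which it refers. In fact, \emph{every} closed Riemannian manifold of dimension $m\geq 3$ carries a continuous family of isospectral and pairwise inequivalent connections. To our knowledge, no isospectral deformation of this kind was known in negative curvature, and no counterexample to the holonomy inverse problem was known there in odd dimensions.

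Polynomial maps between spheres are the reason for the rank hypothesis in \cite{CL22}. In negative curvature, a map which intertwines two connections along the geodesic flow is polynomial on each unit tangent sphere \cite{GPSU16}, and in low rank such a map is constant. The paper of R.~Ambrosie, C.~Oniciuc and Y.-L.~Ou \cite{AOO22} on non-harmonic quadratic forms between spheres considers the family
\begin{equation}\label{eq:F}
F_\lambda(z,w)=\left(|z|^2+\lambda|w|^2,\ \sqrt{2(1-\lambda)}\,P(z,w),\ \sqrt{1-\lambda^2}\,|w|^2\right),
\end{equation}
where $P$ is an orthogonal multiplication. It deforms the constant map $F_1$ through quadratic forms, and it appears in the columns of our intertwining maps. Our computation resembles that of \cite{AOO22}, where the differential operator under study is expressed through the sum of the squares of the defining matrices, and simplifies when this sum is a multiple of the identity. Here the corresponding sum of squares has to equal the Ricci tensor plus a multiple of the metric.

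We use one more known idea. Two Laplacians can be intertwined by applying different isometries to different invariant subspaces, as in the torus action method of C.~Gordon and D.~Schueth (see \cite{G01}, \cite{S99}). In our case $M$ needs no symmetry, because the invariant subspaces come from the Hodge decomposition.

In the first part of the paper we answer the holonomy inverse problem in the negative, in rank $2m+2$, for all $m\geq 2$ (see Theorem \ref{t:hol}). In the next section we introduce a larger class of connections, compute their energy (see Theorem \ref{t:energy}) and deduce a criterion for isospectrality (see Theorem \ref{t:iso}). In the last part we satisfy the hypotheses of this criterion on an arbitrary manifold, by means of Nash's embedding theorem (see Proposition \ref{p:nash}). We then prove the main result (see Theorem \ref{t:main}) and disprove the conjecture (see Theorem \ref{t:conj}). An Open Problem about the remaining cases closes the paper.

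\textbf{Conventions.} All objects are smooth, and $M$ is closed and connected, but not necessarily orientable. Vectors and $1$-forms are identified by $g$, $\{e_i\}_{i=1}^m$ is a local orthonormal frame, and $\iota_X\alpha=\alpha(X,\cdot)$. We put $R^D(X,Y)=[D_X,D_Y]-D_{[X,Y]}$. Thus, for an endomorphism valued $1$-form $C$,
\begin{equation}\label{eq:curv}
R^{D+C}(X,Y)=R^D(X,Y)+(D_XC)_Y-(D_YC)_X+[C_X,C_Y].
\end{equation}
For vectors $z,z'$ of a Euclidean space we consider the skew-symmetric endomorphism
$$
L(z,z')=\langle z,\cdot\rangle z'-\langle z',\cdot\rangle z .
$$
If $u$ is a unit vector orthogonal to $z$ and $z'$, then
\begin{equation}\label{eq:bracket}
[L(z,u),L(z',u)]=L(z,z').
\end{equation}
Finally, $V=\R^2$, $\eps_t=(\cos t,\sin t)\in V$, and $O_t$ is the rotation of $V$ by the angle $t$. On a tensor product with $V$, the rotation $O_t$ acts through the factor $V$.

\section{Quadratic forms and the holonomy of closed geodesics}

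Let $q(k)$ be the least $r\geq1$ for which there is a non-constant polynomial map $\Sp^k\to\Sp^r$. By a result of R.~Wood \cite{W68}, $k/2<q(k)\leq k$. We begin by recalling the known global result and the conjecture, both in the real case.

\begin{theorem}[{\cite[Theorem 1.1]{CL22}}]\label{t:CL}
Let $(M^m,g)$, $m\geq 3$, have negative sectional curvature and simple length spectrum. Then two isospectral metric connections on oriented Euclidean vector bundles of rank at most $q(m-1)$ are gauge equivalent.
\end{theorem}

\begin{conjecture}[{\cite[Conjecture 1.2]{CL22}}]\label{conj}
If $m$ is odd, Theorem \ref{t:CL} holds without any restriction on the rank.
\end{conjecture}

\begin{remark}
The conjecture is also stated in \cite{CL22} for Hermitian bundles. A unitary connection is always isospectral to its complex conjugate. Our examples are not of this trivial type: they are real, and they remain inequivalent after complexification.
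\end{remark}

For fixed $X,Y\in T_xM$, a gauge equivalence conjugates the endomorphism $R^D(X,Y)$. Hence the traces of its powers are gauge invariants, of $D$ and of its complexification. We will compute them with the following result.

\begin{proposition}\label{p:trace}
Let $G$ be a skew-symmetric endomorphism of a Euclidean space.
\begin{itemize}
\item[(a)] If $k\perp u$, $|u|=1$, $Gu=0$ and $K=L(k,u)$, then
$$
\tr(G+K)^4=\tr G^4+4|Gk|^2+2|k|^4 .
$$
\item[(b)] If $k_1,k_2,u_1,u_2$ are pairwise orthogonal, $|u_j|=1$, $Gu_j=0$ and $K_j=L(k_j,u_j)$, then
$$
\tr(G+K_1+K_2)^6=\tr(G+K_1)^6+\tr(G+K_2)^6-\tr G^6-6\langle Gk_1,k_2\rangle^2 .
$$
\end{itemize}
\end{proposition}

\begin{proof}
Since $Gu=0$ and $G$ is skew-symmetric, we have $GKG=0$ and $\tr(GK)=0$. Moreover,
\begin{equation}\label{eq:K2}
K^2=-\langle k,\cdot\rangle k-|k|^2\langle u,\cdot\rangle u,\qquad K^3=-|k|^2K .
\end{equation}
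So $\tr(G+K)^4=\tr G^4+4\tr(G^2K^2)+\tr K^4$, which gives (a).

For (b), we only have to sum the traces of the words of length $6$ in $G,K_1,K_2$ which contain both $K_1$ and $K_2$. We have $K_1K_2=K_2K_1=0$ and $GK_jG=0$. Therefore, in such a word with non-zero trace, read cyclically, each maximal block of letters $K_j$ has length at least $2$ and lies between two letters $G$. Only the six cyclic permutations of $K_1^2GK_2^2G$ remain. By \eqref{eq:K2}, each of them has trace
$$
\langle k_1,Gk_2\rangle\langle k_2,Gk_1\rangle=-\langle Gk_1,k_2\rangle^2 ,
$$
and (b) follows.
\end{proof}

Now, for a unit vector $v\in T_xM$, let $\Phi_t(v)$ be the orthogonal transformation of $T_xM\otimes V$ which is the identity on $v\otimes V$ and is $O_t$ on $v^\perp\otimes V$. Fix a unit vector $e$ and write $v=ze+w$, with $z\in\R$ and $w\perp e$. Then
$$
\Phi_t(v)(e\otimes\eps_0)=z^2\,e\otimes\eps_0+zw\otimes(\eps_0-\eps_t)+|w|^2\,e\otimes\eps_t .
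$$
Up to a linear isometry of the target, this is the quadratic form \eqref{eq:F} with $\lambda=\cos t$ and $P(z,w)=zw$. As a first application of these maps, we have

\begin{theorem}\label{t:hol}
Let $m\geq2$. On the bundle $(TM\otimes V)\oplus\R^2$, of rank $2m+2$, there is a smooth family of metric connections $D^t$, $t\in[0,\pi/2]$, which are pairwise not gauge equivalent and whose holonomies along any closed geodesic are conjugate.
\end{theorem}

\begin{proof}
Let $s,u$ be the standard basis of $\R^2$, and let $\nabla$ be the connection given by the Levi-Civita connection and the trivial ones. For a constant $\kappa>0$ and a $2$-form $\alpha$, define $D^t=\nabla+C^t$, where
$$
C^t_X=\kappa L(X\otimes\eps_0,s)+L(\iota_X\alpha\otimes\eps_t,u).
$$
Extend $\Phi_t(v)$ by the identity of $\R^2$. As $\iota_v\alpha\perp v$, we have
$$
C^t_v=\Phi_t(v)\,C^0_v\,\Phi_t(v)^{-1}.
$$
If $\gamma$ is a unit speed geodesic, then $\Phi_t(\gamma')$ is $\nabla$-parallel along $\gamma$, so it takes $D^0$-parallel sections to $D^t$-parallel sections. When $\gamma$ is closed, $\Phi_t(\gamma'(0))$ conjugates the two holonomies.

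Take normal coordinates $x^1,\ldots,x^m$ at a point $x_0$, with $e_i=\partial_i$ at $x_0$, and choose $\alpha$ equal to $x^1\,dx^2\wedge dx^1$ near $x_0$. From Equations \eqref{eq:curv} and \eqref{eq:bracket}, at $x_0$ we get
$$
R^{D^t}(e_1,e_2)=G+L(e_1\otimes\eps_t,u),\qquad
G=R^\nabla(e_1,e_2)+\kappa^2L(e_1\otimes\eps_0,e_2\otimes\eps_0).
$$
If $\rho$ is the sectional curvature of the plane spanned by $e_1,e_2$, then
$$
|G(e_1\otimes\eps_t)|^2=|R^\nabla(e_1,e_2)e_1|^2+\kappa^2(\kappa^2-2\rho)\cos^2t .
$$
We choose $\kappa^2>2\rho$. By Proposition \ref{p:trace}(a), $\tr R^{D^t}(e_1,e_2)^4$ is strictly decreasing on $[0,\pi/2]$, so the connections are pairwise inequivalent.
\end{proof}

\section{The Bochner Laplacian of a coupled connection}

The map $\Phi_t(v)$ rotates the part of a vector orthogonal to $v$ and fixes the part along $v$. Its counterpart for vector fields rotates the co-closed part and fixes the exact part. In this section we describe connections whose Laplacians are intertwined by an operator of this type.

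Let $W$ be a Euclidean vector bundle with a metric connection $\nabla$ and a parallel unit section $s$. Let $\omega_1,\omega_2$ be $W$-valued $2$-forms and put
$$
S_j(Y,Z)=\sum_i\langle\omega_j(e_i,Y),\omega_j(e_i,Z)\rangle .
$$
We assume that, for $j=1,2$, for some constant $c$ and some real $2$-form $\beta$,
\begin{align}
&\sum_i(\nabla_{e_i}\omega_j)(e_i,\cdot)=0,\label{H1}\\
&\langle\omega_j,s\rangle=\beta,\label{H2}\\
&S_j=\Ric+\,c\,g.\label{H3}
\end{align}

Let $U_1,U_2$ be two copies of $TM\otimes V$, let $W_1,W_2$ be two copies of $W\otimes V$, and consider
$$
E=U_1\oplus U_2\oplus W_1\oplus W_2 .
$$
This bundle is oriented by the complex structure $O_{\pi/2}$. We write its sections as $\sigma=(\xi_1,\xi_2,w_1,w_2)$ and we put $\xi=(\xi_1,\xi_2)$. For $X\in TM$, define $B^j_X:U_1\oplus U_2\to W_j$ by
\begin{align*}
B^1_X(Y_1\otimes\nu_1,Y_2\otimes\nu_2)&=\langle X,Y_1\rangle\, s\otimes\nu_1+\omega_1(X,Y_2)\otimes\nu_2,\\
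B^2_X(Y_1\otimes\nu_1,Y_2\otimes\nu_2)&=\langle X,Y_2\rangle\, s\otimes\nu_2+\omega_2(X,Y_1)\otimes\nu_1 .
\end{align*}
These maps commute with $O_t$. We say that a $1$-form $A^j$ with values in $\mathfrak{so}(W_j)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_iA^j_{e_i}B^j_{e_i}=0 .
\end{equation}
If $A^j$ is admissible, then so is $O_tA^jO_t^{-1}$. To a pair of admissible forms we associate the metric connection $D=D[A^1,A^2]$ on $E$ given by
\begin{align*}
D_X\sigma=\Big(&\nabla_X\xi-(B^1_X)^*w_1-(B^2_X)^*w_2,\\
&\nabla_Xw_1+A^1_Xw_1+B^1_X\xi,\quad \nabla_Xw_2+A^2_Xw_2+B^2_X\xi\Big).
\end{align*}

Below, $j'=3-j$, the operators $d$ and $\delta$ act on $V$-valued forms componentwise, and $\omega_j$ is also regarded as a linear map $\Lambda^2TM\otimes V\to W\otimes V$.

\begin{theorem}\label{t:energy}
The energy of the connection $D=D[A^1,A^2]$ is given by
\begin{align}\label{eq:energy}
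\En^D(\sigma)=\sum_{j=1}^2\int_M\Big\{&|\delta\xi_j|^2+|d\xi_{j'}|^2+(c+1)|\xi_j|^2+|(\nabla+A^j)w_j|^2\\
&+\sum_i|(B^j_{e_i})^*w_j|^2+4\big\langle w_j,\ s\otimes\delta\xi_j-\omega_j(d\xi_{j'})\big\rangle\Big\}\ v_g.\nonumber
\end{align}
\end{theorem}

\begin{proof}
We write $\nabla_i$, $A^j_i$, $B^j_i$ for the values on $e_i$. Expanding the squares, we get
\begin{align}\label{eq:expand}
|D\sigma|^2=&\ |\nabla\xi|^2+\sum_{i,j}|B^j_i\xi|^2+\sum_j|(\nabla+A^j)w_j|^2+\sum_i\Big|\sum_j(B^j_i)^*w_j\Big|^2\\
&+2\sum_{i,j}\Big(\langle\nabla_iw_j,B^j_i\xi\rangle+\langle A^j_iw_j,B^j_i\xi\rangle-\langle w_j,B^j_i\nabla_i\xi\rangle\Big).\nonumber
\end{align}

First, we consider the terms which contain only $\xi$. We extend bilinear forms from $TM$ to $TM\otimes V$ by the inner product of $V$. From \eqref{H2},
$$
\sum_i|B^j_i\xi|^2=|\xi_j|^2+2\beta(\xi_j,\xi_{j'})+S_j(\xi_{j'},\xi_{j'}).
$$
The middle terms cancel in the sum over $j$, because $\beta$ is skew-symmetric. Using \eqref{H3} and the Bochner formula for $1$-forms, we obtain
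\begin{align*}
\int_M\Big(|\nabla\xi|^2+\sum_{i,j}|B^j_i\xi|^2\Big)v_g
&=\sum_j\int_M\Big(|\nabla\xi_j|^2+\Ric(\xi_j,\xi_j)+(c+1)|\xi_j|^2\Big)v_g\\
&=\sum_j\int_M\Big(|d\xi_j|^2+|\delta\xi_j|^2+(c+1)|\xi_j|^2\Big)v_g .
\end{align*}

Next, we show that $w_1$ and $w_2$ do not interact. By bilinearity we may take $w_j=p_j\otimes\nu_j$, with $p_j\in W$. Then
\begin{align*}
\sum_i\big\langle(B^1_i)^*w_1,(B^2_i)^*w_2\big\rangle
=\langle\nu_1,\nu_2\rangle\sum_{i,k}\langle e_i,e_k\rangle\Big(&\langle s,p_1\rangle\langle\omega_2(e_i,e_k),p_2\rangle\\
&+\langle\omega_1(e_i,e_k),p_1\rangle\langle s,p_2\rangle\Big),
\end{align*}
and this vanishes since $\omega_j(e_i,e_i)=0$.

It remains to integrate the second line of \eqref{eq:expand}. The terms with $A^j$ sum to zero by \eqref{eq:adm}. From \eqref{H1} and $\nabla s=0$ we have $\sum_i(\nabla_iB^j)_{e_i}=0$, so an integration by parts gives
$$
\int_M\sum_i\langle\nabla_iw_j,B^j_i\xi\rangle\ v_g=-\int_M\sum_i\langle w_j,B^j_i\nabla_i\xi\rangle\ v_g .
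$$
Finally, as $\delta\xi_j=-\sum_i\langle e_i,\nabla_i\xi_j\rangle$ and $d\xi_{j'}=\sum_ie_i\wedge\nabla_i\xi_{j'}$, we have
$$
\sum_iB^j_i\nabla_i\xi=-s\otimes\delta\xi_j+\omega_j(d\xi_{j'}).
$$
Adding these contributions, we get \eqref{eq:energy}.
\end{proof}

In Equation \eqref{eq:energy}, the section $w_j$ interacts only with the exact part of $\xi_j$ and with the co-closed part of $\xi_{j'}$. This leads to the main result of the section.

\begin{theorem}\label{t:iso}
Let $A^1,A^2$ be admissible and let $D^t=D[A^1,O_tA^2O_t^{-1}]$, $t\in\R$. Then the Bochner Laplacians $\Delta^{D^t}$ are all unitarily equivalent. Moreover, the holonomies of the connections $D^t$ along any closed geodesic are conjugate.
\end{theorem}

\begin{proof}
Consider the following spaces of smooth sections of $E$:
\begin{align*}
\mathcal H_1&=\{(\xi_1,\xi_2,w_1,0)\ :\ \xi_1\text{ is exact},\ \delta\xi_2=0\},\\
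\mathcal H_2&=\{(\xi_1,\xi_2,0,w_2)\ :\ \delta\xi_1=0,\ \xi_2\text{ is exact}\}.
\end{align*}
Both are preserved by $O_t$ and, by the Hodge theorem, $C^\infty(E)$ is their $L^2$-orthogonal direct sum. Let $\sigma_j\in\mathcal H_j$. For any admissible pair, Equation \eqref{eq:energy} shows that
$$
\En^{D}(\sigma_1+\sigma_2)=\En^{D}(\sigma_1)+\En^{D}(\sigma_2),
$$
and that $\En^D(\sigma_j)$ does not depend on $A^{j'}$.

We define $\mathcal U_t(\sigma_1+\sigma_2)=\sigma_1+O_t\sigma_2$. This is a linear bijection of $C^\infty(E)$ which preserves the $L^2$ product. The bundle map $O_t$ takes $D^0$ to
$$
\widetilde D^t=D[O_tA^1O_t^{-1},O_tA^2O_t^{-1}].
$$
Since $D^t$ has the same first form as $D^0$ and the same second form as $\widetilde D^t$, we get
$$
\En^{D^t}(\mathcal U_t\sigma)=\En^{D^0}(\sigma_1)+\En^{\widetilde D^t}(O_t\sigma_2)=\En^{D^0}(\sigma_1)+\En^{D^0}(\sigma_2)=\En^{D^0}(\sigma).
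$$
By polarization, $\Delta^{D^t}\mathcal U_t=\mathcal U_t\Delta^{D^0}$ on $C^\infty(E)$. As the eigensections are smooth, $\mathcal U_t$ maps each eigenspace of $\Delta^{D^0}$ isometrically onto the corresponding eigenspace of $\Delta^{D^t}$.

Now let $\gamma$ be a unit speed geodesic and $v=\gamma'$. Along $\gamma$ we have $E=E_1\oplus E_2$, where
\begin{align*}
E_1&=(v\otimes V)\oplus(v^\perp\otimes V)\oplus W_1\oplus0,\\
E_2&=(v^\perp\otimes V)\oplus(v\otimes V)\oplus0\oplus W_2 .
\end{align*}
The map $B^j_v$ vanishes on $E_{j'}\cap(U_1\oplus U_2)$, so $(B^j_v)^*$ takes values in $E_j$. Hence $E_j$ is parallel along $\gamma$ for every $D[A^1,A^2]$, and the connection induced on it does not depend on $A^{j'}$. As above, the map which is the identity on $E_1$ and is $O_t$ on $E_2$ takes $D^0_v$ to $D^t_v$. This map depends only on $v$, so it conjugates the holonomies when $\gamma$ is closed.
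\end{proof}

\begin{remark}
On $U_1$, the last map is the quadratic map $\Phi_t(v)$ of the previous section. It is also the principal symbol of $\mathcal U_t$ on this summand.
\end{remark}

\section{Isospectral deformations in dimension at least 3}

From now on $m\geq 3$. We first construct data satisfying \eqref{H1}--\eqref{H3}.

Fix a point $x_0$, an orthonormal basis $e_1,\ldots,e_m$ of $T_{x_0}M$, and a coordinate ball around $x_0$, oriented by this basis. Choose functions $x^1,\ldots,x^m$ with compact support in the ball and with $dx^i=e_i$ at $x_0$. We put
$$
f_1=x^1,\qquad f_2=x^1+x^3,\qquad \alpha_j=*\left(df_j\wedge dx^4\wedge\cdots\wedge dx^m\right),
$$
where $\alpha_j=*df_j$ if $m=3$. The $2$-forms $\alpha_j$, extended by zero, satisfy
\begin{equation}\label{eq:alpha}
\delta\alpha_j=0,\qquad \iota_{\grad f_j}\alpha_j=0
\end{equation}
on $M$. At $x_0$ we have
\begin{equation}\label{eq:alpha0}
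\alpha_1=e_2\wedge e_3,\qquad \alpha_2=e_2\wedge e_3+e_1\wedge e_2 .
\end{equation}

Let $N=m(3m+11)/2$. By Nash's theorem \cite{N56}, every smooth Riemannian metric on $M$ is induced by a smooth embedding in $\R^N$. We take
$$
W=\R^3\oplus\left(\Lambda^3TM\otimes\R^N\right),
$$
with the connection given by the Levi-Civita connection and the trivial ones. Let $s,a,u$ be the standard basis of $\R^3$ and $b_1,\ldots,b_N$ that of $\R^N$.

\begin{proposition}\label{p:nash}
There are embeddings $y_j=(y_j^1,\ldots,y_j^N):M\to\R^N$, $j=1,2$, such that the $W$-valued $2$-forms
$$
\omega_j(X,Y)=\alpha_1(X,Y)\,s+\alpha_j(X,Y)\,a+\sum_{l=1}^N\left(X\wedge Y\wedge dy_j^l\right)\otimes b_l
$$
satisfy \eqref{H1}, \eqref{H2} and \eqref{H3}.
\end{proposition}

\begin{proof}
Condition \eqref{H2} holds with $\beta=\alpha_1$. Condition \eqref{H1} holds for any $y_j$, because $\delta\alpha_1=\delta\alpha_2=0$ and
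$$
\sum_ie_i\wedge Y\wedge\nabla_{e_i}dy_j^l=-Y\wedge d\,dy_j^l=0 .
$$

Let $h_j=\sum_ldy_j^l\otimes dy_j^l$. For a $2$-vector $\eta$ we have $\sum_i|e_i\wedge\eta|^2=(m-2)|\eta|^2$. Therefore
$$
S_j(Y,Y)=|\iota_Y\alpha_1|^2+|\iota_Y\alpha_j|^2+(m-2)\left((\tr h_j)|Y|^2-h_j(Y,Y)\right).
$$
Define the symmetric tensor $T_j$ by
$$
T_j(Y,Y)=\Ric(Y,Y)-|\iota_Y\alpha_1|^2-|\iota_Y\alpha_j|^2 .
$$
Then \eqref{H3} becomes $(m-2)\left((\tr h_j)g-h_j\right)=T_j+cg$, whose solution is
$$
h_j=\frac{1}{m-2}\left(\frac{c+\tr T_j}{m-1}\,g-T_j\right).
$$
For a large constant $c$, both tensors $h_j$ are positive definite. We take $y_j$ to be an isometric embedding of $(M,h_j)$.
\end{proof}

We fix these forms $\omega_j$, and with them the bundle $E$ and the maps $B^j$. The image of $B^j_X$ is orthogonal to $u\otimes V$. So, if $\nu\in V$, and if a vector field $\theta$ and a section $w$ of $W_j$ satisfy $(B^j_\theta)^*w=0$, then
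\begin{equation}\label{eq:simple}
X\longmapsto\langle\theta,X\rangle\,L(w,u\otimes\nu)
\end{equation}
is an admissible form. In particular, by \eqref{eq:alpha}, the forms
$$
A^j_0=df_j\otimes L(a\otimes\eps_0,u\otimes\eps_0),\qquad j=1,2,
$$
are admissible. They make the deformation of Theorem \ref{t:iso} non-trivial.

\begin{proposition}\label{p:ineq}
Let $A^j$ be admissible forms which coincide with $A_0^j$ near $x_0$, and let $D^t=D[A^1,O_tA^2O_t^{-1}]$. Then, at $x_0$,
$$
\tr R^{D^t}(e_1,e_2)^6=C-6\cos^2t,
$$
where $C$ does not depend on $t$.
\end{proposition}

\begin{proof}
Let $\bar D=D[0,0]$ and let $G=R^{\bar D}(e_1,e_2)$ at $x_0$. The endomorphism $G$ commutes with $O_t$. We consider the sections
$$
a_1=a\otimes\eps_0,\quad u_1=u\otimes\eps_0\quad\text{of }W_1,\qquad
a_2=a\otimes\eps_t,\quad u_2=u\otimes\eps_t\quad\text{of }W_2 .
$$
Near $x_0$ we have $D^t=\bar D+\sum_jdf_j\otimes L(a_j,u_j)$. The sections $u_j$ are $\bar D$-parallel, so $Gu_j=0$, while
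$$
\bar D_Xa_1=-\iota_X\alpha_1\otimes\eps_0\in U_2,\qquad \bar D_Xa_2=-\iota_X\alpha_2\otimes\eps_t\in U_1 .
$$
The forms $df_j$ are closed and the two endomorphisms $L(a_j,u_j)$ commute. Thus Equation \eqref{eq:curv} gives, at $x_0$,
$$
R^{D^t}(e_1,e_2)=G+K_1+K_2,\qquad K_j=L(k_j,u_j),
$$
where $k_j=df_j(e_2)\bar D_{e_1}a_j-df_j(e_1)\bar D_{e_2}a_j=-\bar D_{e_2}a_j$. From \eqref{eq:alpha0},
$$
k_1=e_3\otimes\eps_0\in U_2,\qquad k_2=(e_3-e_1)\otimes\eps_t\in U_1 .
$$

The vectors $k_1,k_2,u_1,u_2$ lie in different summands of $E$, so we can apply Proposition \ref{p:trace}(b). The endomorphisms $G$ and $K_1$ do not depend on $t$, and $G+K_2$ is conjugate by $O_t$ to its value at $t=0$. It remains to compute $\langle Gk_1,k_2\rangle$.

Write $\bar D=\nabla+B-B^*$, with $B=(B^1,B^2)$. The curvature of $\nabla$ preserves $U_1$ and $U_2$, and $\nabla(B-B^*)$ maps them into $W_1\oplus W_2$. So only the commutator in \eqref{eq:curv} contributes, and
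$$
\langle Gk_1,k_2\rangle=\sum_{j=1}^2\Big(\langle B^j_{e_1}k_1,B^j_{e_2}k_2\rangle-\langle B^j_{e_2}k_1,B^j_{e_1}k_2\rangle\Big).
$$
From the definition of $B^j$,
$$
B^2_{e_1}k_1=B^2_{e_2}k_1=0,\qquad B^1_{e_2}k_2=0,
$$
$$
B^1_{e_1}k_2=-s\otimes\eps_t,\qquad B^1_{e_2}k_1=\omega_1(e_2,e_3)\otimes\eps_0 .
$$
We obtain $\langle Gk_1,k_2\rangle=\alpha_1(e_2,e_3)\cos t=\cos t$, which ends the proof.
\end{proof}

The choice $A^j=A^j_0$ is already enough to disprove Conjecture \ref{conj}. The next result shows that the conjecture cannot be repaired by an irreducibility hypothesis.

\begin{proposition}\label{p:full}
There are admissible forms $A^j$ which coincide with $A^j_0$ near $x_0$, and a number $t_0\in(0,\pi/2]$, such that $D[A^1,O_tA^2O_t^{-1}]$ has holonomy group $\SO(E_{x_0})$ for all $t\in[0,t_0]$.
\end{proposition}

\begin{proof}
Let $D=D[A_0^1,A_0^2]$. Denote by $W_j'$ the orthogonal complement of $s\otimes V$ in $W_j$, and by $\hat u_j$ the section $u\otimes\eps_{\pi/2}$ of $W_j$, which is $D$-parallel. We divide the proof into two steps.

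\textit{Step 1.} For $x\in M$, let $\mathfrak h_x\subset\mathfrak{so}(E_x)$ be the Lie algebra generated by the $D$-parallel translates to $x$, along all paths, of the endomorphisms $L(w,\hat u_j)$, where $j=1,2$ and $w\in W_j'$ lies over an arbitrary point. We claim that $\mathfrak h_{x_0}=\mathfrak{so}(E_{x_0})$.

The set
$$
Z_j=\{z\in E\ :\ L(z,\hat u_j)\in\mathfrak h\}
$$
is invariant under parallel transport, so it is a $D$-parallel subbundle. It contains $W_j'$. If $w$ is a section of $W_1'$, then $D_Xw$ equals $-(B^1_X)^*w$ modulo $W_1'$. Hence $(B^1_X)^*w\in Z_1$.

The vectors $(B^1_X)^*w$ lie in $U_2$, and they span it. Indeed, if $X\wedge Y\wedge dy_1^l=0$ for all $X$ and $l$, then $Y\wedge dy_1^l=0$ for all $l$, as $m\geq3$, and so $Y=0$, as $y_1$ is an immersion. Thus $U_2\subset Z_1$.

Next, we differentiate a section $Y\otimes\nu$ of $U_2$. Modulo $U_2\oplus W_1'$ we get
$$
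\big(0,\ 0,\ \alpha_1(X,Y)\,s\otimes\nu,\ \langle X,Y\rangle\,s\otimes\nu\big)\in Z_1 .
$$
At $x_0$ we take $(X,Y)=(e_1,e_1)$ and $(X,Y)=(e_2,e_3)$, and we see that $Z_1$ contains both copies of $s\otimes V$. In the same way, at $x_0$, the space $Z_2$ contains $W_2'$, $U_1$ and both copies of $s\otimes V$.

Therefore, at $x_0$, the spaces $Z_1$ and $Z_2$ span $E$ and have a common unit vector $z_0$. By \eqref{eq:bracket}, $\mathfrak h_{x_0}$ contains $L(z,z')$ whenever $z,z'$ lie in the same $Z_j$. So it contains $L(z,z_0)$ for all $z\in E_{x_0}$, and the claim follows from \eqref{eq:bracket}.

\textit{Step 2.} By Step 1 and linearity, $\mathfrak{so}(E_{x_0})$ is generated by finitely many elements $\tau_nJ_n\tau_n^{-1}$. Here $\tau_n$ is the $D$-parallel transport along a path from a point $p_n$ to $x_0$, and $J_n=L(w_n,\hat u_j)$ for some $j=j(n)$, where $w_n$ is a local section of $W_j$ of one of the types
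$$
u\otimes\nu,\qquad a\otimes\nu,\qquad \eta\otimes b_l\otimes\nu\qquad(\nu\in V,\ \eta\in\Lambda^3TM).
$$

Near each point of an open dense set there is a nowhere vanishing vector field $\theta_n$ with $(B^j_{\theta_n})^*w_n=0$. For the first type any field will do. For the other two types we take $\grad f_j$ and $\grad y_j^l$, respectively, where this gradient is non-zero. In the interior of its zero set any field will do.

The condition that finitely many elements generate $\mathfrak{so}(E_{x_0})$ is open. So, after a small change of the paths, we may assume that the points $p_n$ are distinct, different from $x_0$, and that $\theta_n$ exists near $p_n$. Choose functions $\phi_n$ with small, pairwise disjoint supports around the points $p_n$, not containing $x_0$, and such that $\phi_n=0$ and $d\phi_n\wedge\theta_n\neq0$ at $p_n$. For $\mu>0$ we put
$$
A^j=A_0^j+\frac1\mu\sum_{n\,:\,j(n)=j}\sin(\mu^2\phi_n)\ \theta_n\otimes J_n .
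$$
These forms are admissible, by \eqref{eq:simple}, and they coincide with $A_0^j$ near $x_0$.

As $\mu\to\infty$, the forms $A^j$ converge uniformly to $A_0^j$. Hence the parallel transports of $D[A^1,A^2]$ along our paths converge to $\tau_n$. By \eqref{eq:curv}, the curvature of $D[A^1,A^2]$ at $p_n$ is
$$
R^D+\mu\,(d\phi_n\wedge\theta_n)\otimes J_n .
$$
By the Ambrose--Singer theorem \cite{AS53}, the holonomy algebra at $x_0$ contains the parallel translates of all curvature endomorphisms. Dividing by $\mu$, we find elements of this algebra which converge to the generators $\tau_nJ_n\tau_n^{-1}$. We fix $\mu$ so large that these elements generate $\mathfrak{so}(E_{x_0})$.

The corresponding elements for $D[A^1,O_tA^2O_t^{-1}]$ depend continuously on $t$, so they still generate for small $t$. As $E$ is oriented, the holonomy group is then $\SO(E_{x_0})$.
\end{proof}

We are ready to prove our main result.

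\begin{theorem}\label{t:main}
Let $(M^m,g)$ be any closed connected Riemannian manifold of dimension $m\geq3$. There are an oriented Euclidean vector bundle $E$ over $M$, of rank
$$
r=4m+12+2m(3m+11)\binom m3,
$$
and a smooth family of metric connections $D^t$ on $E$, $t\in[0,t_0]$, $t_0>0$, such that:
\begin{itemize}
\item[(i)] the Bochner Laplacians $\Delta^{D^t}$ have the same spectrum, with multiplicities;
\item[(ii)] the holonomies of the connections $D^t$ along any closed geodesic are conjugate;
\item[(iii)] the connections $D^t$ are pairwise not gauge equivalent, and the same is true of their complexifications;
\item[(iv)] each $D^t$ has holonomy group $\SO(r)$.
\end{itemize}
\end{theorem}

\begin{proof}
The bundle $E$ built from the data of Proposition \ref{p:nash} has rank $4m+4\left(3+N\binom m3\right)=r$. We take $A^1$, $A^2$ and $t_0$ from Proposition \ref{p:full} and put $D^t=D[A^1,O_tA^2O_t^{-1}]$, so (iv) holds. Statements (i) and (ii) follow from Theorem \ref{t:iso}. Statement (iii) follows from Proposition \ref{p:ineq}, since $\cos^2t$ is injective on $[0,\pi/2]$.
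\end{proof}

\begin{theorem}\label{t:conj}
Conjecture \ref{conj} is false in every odd dimension $m\geq3$, both for Euclidean and for Hermitian bundles. It fails for each manifold and each metric which satisfy its hypotheses.
\end{theorem}

\begin{proof}
Theorem \ref{t:main} imposes no condition on the metric, which gives the second statement. The hypotheses can be satisfied in every dimension, because closed hyperbolic manifolds exist in every dimension, negative curvature is an open condition, and simplicity of the length spectrum is generic (see \cite{CL22} and the references therein).
\end{proof}

\begin{remark}
In negative curvature the isometry group of $M$ is finite. By (iii), the pull-back of a given $D^t$ by a given isometry is gauge equivalent to at most one member of the family. So the family contains uncountably many classes even if equivalences are allowed to cover isometries of $M$. Theorem \ref{t:main} also shows that, in the local rigidity theorem of \cite{CL25}, genericity cannot be replaced by the assumption of full holonomy.
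\end{remark}

\vspace{0.5cm}

Our isospectral examples need $m\geq3$, and their rank is of order $m^5$. On the other hand, the ranks in Theorems \ref{t:CL} and \ref{t:hol} are both of order $m$. This leaves the following:

\vspace{0.3cm}
\noindent\textbf{\emph{Open Problem.}} On a negatively curved manifold $M^m$ with simple length spectrum, are there inequivalent isospectral metric connections whose rank is bounded by a constant multiple of $m$? Does every closed Riemannian surface carry a non-trivial isospectral deformation of connections?

\end{document}
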